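# Itô's formula for the $L^p$-norm of jump processes with drift in a dual Banach space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Itô's formula for $\|u_t\|_{L^p}^p$, $1<p<\infty$, for processes driven by Wiener and Poisson noise on a general measure space. The drift $v$ takes values in the dual of a Banach space $V$, and the only condition linking it to $u$ is
$$\int_0^T\big\||u_t|^{p-2}u_t\big\|_V\,\|v_t\|_{V^*}\,dt<\infty .$$
For pure-jump noise with $L^p$-integrable jumps, $V$ needs no special structure. In general we assume that Lipschitz maps operate on $V$. A counterexample shows that this assumption cannot be dropped for any $p>2$.

## 1. Known results and what is new

**The case $p=2$.** The formula holds in any Gelfand triple, by Pardoux [P], Krylov–Rozovskii [KR] and, with jumps, Gyöngy–Krylov [GK]. See [GS, BGV] for extensions. We claim nothing new for $p=2$.

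**The case $p\ge2$ on $\mathbb R^d$.** Krylov [K] proved the formula for Wiener noise. Gyöngy and Wu [GW1, Theorems 2.1 and 2.2] extended it to
$$du=(f+D_if^i)\,dt+g^k\,dW^k+\int_Z h\,d\tilde\pi ,$$
and treated systems of this form in [GW2]. They assume that $u,\nabla u,f,f^i,g,|h|_{L^2(\mu)}$ and $|h|_{L^p(\mu)}$ all belong to $L^p(\Omega\times[0,T]\times\mathbb R^d)$. Their proofs mollify in space.

**Other results.** Zhu, Brzeźniak and Liu [ZBL, Appendix B] give Banach-space formulas with jumps when the drift lies in the state space. Bawalia, Brzeźniak and Mohan [BBM, Lemma 1.9] prove the $L^p$ formula, $p\ge2$, for a Wiener-driven heat equation with $L^2$-valued drift on a smooth bounded domain. Liu, Jiang and Wang [LJW, Proposition A.1] treat smooth functionals with jumps in an $L^2$ setting on such domains.

The hypothesis that the derivative of the energy lies in $V$ is classical for deterministic equations [AL]. Scarpa and Stefanelli [SS, Proposition 4.1] have a stochastic version for Wiener noise, a compact Hilbert triple, and energies with Lipschitz derivative on the pivot space. This excludes $\|\cdot\|_{L^p}^p$ for $p\ne2$.

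**New results.** Theorem 1 contains the formulas of [K, GW1, GW2] for the $L^p$-norm. To my knowledge, the following features are new.

1. The drift lies in an abstract dual space, and no spatial smoothing operator is needed. This covers arbitrary open sets, fractional Sobolev spaces and Dirichlet spaces.
2. The range $1<p<2$ is included. There the finiteness of the singular Itô correction is a conclusion.
3. The separate integrability assumptions on $u$ and the drift are replaced by pathwise integrability of one product of norms.
4. For $p>2$ the fully abstract formula is true for jump noise and false for Brownian noise (Theorem 2).

For $p<2$ the Wiener coefficient must satisfy a weighted $L^2$ condition. I do not know whether this condition can be removed, or whether the Lipschitz assumption on $V$ is needed in that range.

## 2. Statements

The filtration satisfies the usual conditions. Relative to it, the $W^k$ are independent Brownian motions, and $\pi$ is a Poisson random measure on $(0,T]\times Z$ with intensity $dt\,\mu(dz)$ and compensated measure $\tilde\pi$. The measure spaces $(Z,\mu)$ and $(S,m)$ are $\sigma$-finite and countably generated.

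Fix $1<p<\infty$ and $q=p/(p-1)$. Put
$$X=L^p(S;\mathbb R^M),\qquad X^*=L^q(S;\mathbb R^M),\qquad Ja=|a|^{p-2}a .$$
Let $V$ be a separable reflexive Banach space, continuously and densely embedded in $X^*$. Then $X\subset V^*$, and $\langle\cdot,\cdot\rangle$ denotes both dualities.

Let $u_0$ be $X$-valued and $\mathcal F_0$-measurable. Let $v$ be predictable with paths in $L^1(0,T;V^*)$. Let $f_t(x)\in\mathbb R^M$, $g_t(x)\in\ell_2(\mathbb R^M)$ and $h_t(x,z)\in\mathbb R^M$ be jointly measurable and predictable. Define the $V^*$-valued càdlàg process
$$u_t=u_0+B_t+N_t,\qquad B_t=\int_0^tv_s\,ds, \tag{1}$$
$$N_t=\int_0^tf_s\,ds+\sum_k\int_0^tg^k_s\,dW^k_s+\int_0^t\!\!\int_Zh_s(z)\,\tilde\pi(ds,dz).$$
We always make the following two assumptions.

**(N)** Almost surely $\int_0^T\gamma_t\,dt<\infty$, where
$$\gamma=\|f\|_p+\|g\|_p^2+\big\||h|_{L^2(\mu)}\big\|_p^2+\int_Z\|h\|_p^p\,d\mu\qquad(p\ge2),$$
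$$\gamma=\|f\|_p+\int_S\rho^{p-2}|g|^2dm+\int_S\!\int_Z(\rho\vee|h|)^{p-2}|h|^2\,d\mu\,dm\qquad(p<2).$$
Here $\rho=|\zeta+c|^{q-1}\in L^p$ for some fixed $\zeta\in V$ and $c\in\mathbb R^M$, with $c=0$ if $m(S)=\infty$. In the second line $0^{p-2}=\infty$ and $\infty\cdot0=0$.

**(H)** For $P\otimes dt$-a.e. $(\omega,t)$ we have $u_t\in X$ and $Ju_t\in V$, and
$$\int_0^T\|Ju_t\|_V\|v_t\|_{V^*}\,dt<\infty\quad\text{a.s.}$$

Three choices of weight are useful when $p<2$.

- If $m(S)<\infty$, take $\rho=1$. Then $|g|^2$ and $|h|^2\wedge|h|^p$ must be integrable.
- For $V=W^1_q(\mathbb R^d)$, take $\rho=(1+|x|)^{-\beta}$ with $\beta>d/p$.
- The choice $\rho=0$ means $g=0$ and $\int_0^T\!\int_Z\|h\|_p^p\,d\mu\,dt<\infty$.

The structural condition on $V$ is the following.

**(L)** There is $C_V$ such that, for every Lipschitz $F:\mathbb R^{2M}\to\mathbb R^M$ with $F(0,0)=0$ and all $\varphi,\varphi'\in V$, we have $F(\varphi,\varphi')\in V$ and
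$$\|F(\varphi,\varphi')\|_V\le C_V\operatorname{Lip}(F)\,(\|\varphi\|_V+\|\varphi'\|_V).$$

Put $\phi(a)=|a|^p/p$, with $D^2\phi(0):=0$ if $p\neq2$. Put $\Phi(y)=\|y\|_p^p/p$ and
$$Q(y,g)=\frac12\int_S\sum_kD^2\phi(y)[g^k,g^k]\,dm,\qquad R(y,h)=\Phi(y+h)-\Phi(y)-\langle Jy,h\rangle .$$
Explicitly, $D^2\phi(a)[b,b]=|a|^{p-2}|b|^2+(p-2)|a|^{p-4}(a\cdot b)^2$. Both $Q$ and $R$ are nonnegative.

**Theorem 1.** *Assume (N), (H) and one of the following:*

- *(a) $V$ satisfies (L);*
- *(b) $p=2$;*
- *(c) $g=0$ and, if $p<2$, $\rho=0$.*

*Then almost surely $u$ is an $X$-valued càdlàg process, and for all $t\in[0,T]$*
$$\begin{aligned}\Phi(u_t)={}&\Phi(u_0)+\int_0^t\langle Ju_s,v_s\rangle\,ds+\int_0^t\langle Ju_{s-},dN_s\rangle\\&+\int_0^tQ(u_s,g_s)\,ds+\int_0^t\!\!\int_ZR(u_{s-},h_s(z))\,\pi(ds,dz),\end{aligned}\tag{2}$$
*with all terms finite. If $p<2$, then also $g=0$ a.e. on $\{u=0\}$.*

*If $p>2$ and only (N) and (H) are assumed, then $u$ is still càdlàg in $X$, and (2) holds with "$\le$".*

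**Theorem 2.** *For every $p>2$ there is an example satisfying (N) and (H) in which the right side of (2) exceeds the left side by $(p-1)t$. In it, $V$ is a Hilbert space, $N_t=gW_t$ for one Brownian motion and a fixed $g\in X$, and*
$$\sup_tE\big(\|Ju_t\|_V^2+\|v_t\|_{V^*}^2\big)<\infty .$$

Section 8 derives the results of [GW1] from Theorem 1 and gives further examples.

We prove the two inequalities in (2) separately. For "$\le$" we smooth only the drift, and only in time; monotonicity of $J$ gives the error a sign. For "$\ge$" we apply Fenchel's inequality with test functions built from Brownian increments.

Several tools are borrowed. Exponential time averages are as in [La], and the convexity inequalities are as in [AL]. The random clock and the choice of partitions, which rests on Doob's random shift, follow [KR, GK].

Below, "ucp" means uniformly in $t$, in probability.

## 3. Processes with $X$-valued drift

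### 3.1. The noise

We use the Burkholder–Davis–Gundy inequality and the following bound for predictable $\mathbb R^M$-valued $k$ (see [MR]):
$$E\sup_t\Big|\int_0^t\!\!\int_Z k\,d\tilde\pi\Big|^p\le C E\Big(\int_0^T\!\!\int_Z|k|^2d\mu\,dt\Big)^{p/2}+CE\int_0^T\!\!\int_Z|k|^pd\mu\,dt .$$
For $p\le2$, either term on the right alone is an upper bound.

Write $h=h'+h''$, where $h'=h$ if $p\ge2$ and $h'=h1_{|h|\le\rho}$ if $p<2$. For $p<2$, Hölder's inequality gives, for every function $k$ on $S$,
$$\|k\|_p^2\le\|\rho\|_p^{2-p}\int_S\rho^{p-2}|k|^2dm. \tag{3}$$
Apply the maximal inequalities at each $x$ and integrate over $S$. Using Minkowski's inequality if $p\ge2$, and (3) if $p<2$, we obtain
$$E\sup_t\|N_t\|_p^p\le CE(\Gamma^p+\Gamma^{p/2}+\Gamma),\qquad\Gamma=\int_0^T\gamma_t\,dt. \tag{4}$$
The usual approximation by elementary integrands, followed by stopping, therefore defines $N$ as an $X$-valued càdlàg process. Its jump is $h_t(z)$ at an atom $(t,z)$ of $\pi$, and zero elsewhere.

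For $\xi\in X^*$, Minkowski's and Hölder's inequalities and (3) give
$$|\langle\xi,f\rangle|+\sum_k\langle\xi,g^k\rangle^2+\int_Z\big(\langle\xi,h'\rangle^2+|\langle\xi,h''\rangle|^p\big)d\mu\le C(\|\xi\|_q+\|\xi\|_q^2)\gamma. \tag{5}$$
Thus $\int\langle\xi_s,dN_s\rangle$ is defined, term by term, for every predictable $X^*$-valued $\xi$ with bounded paths.

Say that $\xi^n\to\xi$ *boundedly* if the convergence holds in $P\otimes dt$-measure and the variables $\operatorname{ess\,sup}_t\|\xi^n_t\|$ are bounded in probability. If real processes $c^n$ tend to $0$ boundedly, then $\int_0^T|c^n|\gamma\,dt\to0$ in probability, by truncation and dominated convergence. Hence (5) gives
$$\xi^n\to\xi\text{ boundedly in }X^*\quad\Longrightarrow\quad\int_0^\cdot\langle\xi^n,dN\rangle\to\int_0^\cdot\langle\xi,dN\rangle\ \text{ ucp}. \tag{6}$$

### 3.2. A regularised energy

If $p\ge2$, put $\psi=\phi$. If $p<2$, fix $\varepsilon\in(0,1]$ and put
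$$\psi(x,a)=\tfrac1p\big(|a|^2+\varepsilon^2\rho(x)^2\big)^{p/2}.$$
The functional $\Psi(y)=\int_S\psi(x,y(x))\,dm$ is convex and $C^1$ on $X$. It satisfies $\Psi\ge\Phi$ and $\|\Psi'(y)\|_q^q\le p\Psi(y)$. Define $Q_\psi$ and $R_\psi$ as before, with $\psi$ in place of $\phi$.

Let $r(a,b)=\psi(a+b)-\psi(a)-D\psi(a)\cdot b\ge0$. Then
$$\begin{aligned}&|D^2\psi(a)|\le C|a|^{p-2},&&r(a,b)\le C(|a|^{p-2}|b|^2+|b|^p)&&(p\ge2),\\&|D^2\psi(a)|\le C_\varepsilon\rho^{p-2},&&r(a,b)\le C_\varepsilon(\rho\vee|b|)^{p-2}|b|^2&&(p<2).\end{aligned}\tag{7}$$
The last bound follows from the Hessian bound when $|b|\le\rho$, and from the $(p-1)$-Hölder continuity of $D\psi$ otherwise. For $p<2$, recall that $g=0$ where $\rho=0$. Consequently
$$|\langle\Psi'(y),f\rangle|+Q_\psi(y,g)+\int_ZR_\psi(y,h)\,d\mu\le C(1+\Psi(y))\gamma. \tag{8}$$

For predictable $X$-valued $y$ with bounded paths, set
$$I_t(y)=\int_0^t\langle\Psi'(y_s),dN_s\rangle+\int_0^tQ_\psi(y_s,g_s)\,ds+\int_0^t\!\!\int_ZR_\psi(y_s,h_s)\,d\pi .$$

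**Lemma 3.** *(i) If $y^n\to y$ boundedly in $X$, then $I(y^n)\to I(y)$ ucp. This remains true if, in $I(y^n)$, the coefficients $f,g,h$ are multiplied by indicators of predictable sets increasing to the whole space.*

*(ii) Let $y_t=u_0+\int_0^tb_s\,ds+N_t$, where $b$ is progressive with paths in $L^1(0,T;X)$. Then*
$$\Psi(y_t)=\Psi(u_0)+\int_0^t\langle\Psi'(y_s),b_s\rangle\,ds+I_t(y_-).$$

*Proof.* (i) Let $f^n,g^n,h^n$ be the truncated coefficients. Their $\gamma$ is at most the original one. The $\gamma$ of $(f-f^n,g-g^n,h-h^n)$ is also at most the original one, and it tends to zero a.e. Since $\Psi'(y^n)\to\Psi'(y)$ boundedly, (5) gives convergence of the first term.

Now fix $(\omega,t)$ with $\gamma_t<\infty$. A convergent sequence in $X$ has a subsequence that converges a.e. and is dominated in $L^p$. By (7) and dominated convergence, $y^n_t\to y_t$ therefore implies
$$|Q_\psi(y_t^n,g_t^n)-Q_\psi(y_t,g_t)|+\int_Z|R_\psi(y_t^n,h_t^n)-R_\psi(y_t,h_t)|\,d\mu\to0 .$$
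By (8), the time integral of this expression tends to zero in probability. Since $dt\,\mu(dz)$ compensates $\pi$, the other two terms converge.

(ii) Absorb a predictable version of $b$ into $f$. Suppose first that $u_0,f,g,h$ are bounded and vanish outside fixed sets of finite $m$- and $\mu$-measure. Apply the finite-dimensional Itô formula to $\psi(x,y_t(x))$ for each $x$. If $p<2$ and $\rho(x)=0$, then $\psi(x,\cdot)$ is only $C^1$. In that case $y(x)$ is piecewise absolutely continuous with finitely many jumps, and the ordinary chain rule gives the same identity.

All moments of $\sup_t|y_t(x)|$ are bounded uniformly in $x$. So we can integrate over $S$, using the stochastic Fubini theorem for square-integrable integrands, and Tonelli's theorem for the two nonnegative terms.

In general, truncate the data. The resulting processes converge to $y$ ucp in $X$, by (4) and stopping. Part (i) finishes the proof. ∎

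## 4. The upper bound

In Sections 4 and 5 we assume (N) and (H). If $p<2$, we also assume that (L) holds or $\rho=0$.

Write $w_t=Ju_t$ when $u_t\in X$. Set $\|w_t\|_V=\infty$ unless $w_t$ is defined and belongs to $V$. A continuous injection between separable Banach spaces is a Borel isomorphism onto a Borel set, so measurability is the same in all the spaces involved.

Introduce the clock
$$\alpha_t=\|v_t\|_{V^*}+(1+\|w_t\|_V)^{-1},\qquad A_t=\int_0^t\alpha_s\,ds .$$
It is adapted, continuous and strictly increasing, and $dA$ is equivalent to $dt$. By (H),
$$\Lambda_t:=\int_0^t(1+\|w_s\|_V)\,dA_s<\infty,\qquad\|B_t-B_s\|_{V^*}\le|A_t-A_s|. \tag{9}$$

We claim that, uniformly in $\varepsilon$,
$$\|\Psi'(u_t)\|_V\le C(1+\|w_t\|_V),\qquad\sup_{y\in X}\|\Psi'(y)-Jy\|_q\le C\varepsilon^{p-1}. \tag{10}$$
This is trivial when $\psi=\phi$. Otherwise $q>2$, (L) holds, and $\Psi'(y)=G(Jy,\varepsilon^{p-1}(\zeta+c))$ with
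$$G(b,b')=\big(|b|^{2q-2}+|b'|^{2q-2}\big)^{(p-2)/2}|b|^{q-2}b .$$
The map $G$ is positively homogeneous of degree one and $C^1$ away from the origin, so it is Lipschitz. Since $G(0,b')=0$, the first bound follows from (L). Since $G(b,0)=b$, the second follows from the Lipschitz property.

**Proposition 4.** *Almost surely $u$ is $X$-valued, bounded and weakly càdlàg, and for all $t$*
$$\Psi(u_t)\le\Psi(u_0)+\int_0^t\langle\Psi'(u_s),v_s\rangle\,ds+I_t(u_-). \tag{11}$$

*Proof.* **Smoothing the drift.** For a.e. $t$,
$$\|u_t\|_p^p=\langle w_t,u_t\rangle\le\|w_t\|_V\sup_s\|u_s\|_{V^*}.$$
Hence $B=u-u_0-N$ belongs to $L^p(dA;X)$ a.s. Define $X$-valued processes
$$B^n_t=\int_0^tne^{-n(A_t-A_s)}B_s\,dA_s,\qquad y^n=u_0+B^n+N .$$
The derivative of $B^n$ is
$$b^n_t=n\alpha_t(B_t-B^n_t)=n\alpha_t(u_t-y^n_t), \tag{12}$$
which lies in $L^1(0,T;X)$. Integration by parts in $V^*$ gives
$$n(B_t-B^n_t)=\int_0^tne^{-n(A_t-A_s)}\frac{v_s}{\alpha_s}\,dA_s .$$
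Since $\|v_s/\alpha_s\|_{V^*}\le1$, we have, for every $t$,
$$\|b^n_t\|_{V^*}\le\alpha_t,\qquad\|u_t-y^n_t\|_{V^*}\le1/n .$$
By Lebesgue's differentiation theorem in the variable $A_t$, for a.e. $t$ we have $b^n_t\to v_t$ in $V^*$ and $y^n_t\to u_t$ in $X$.

By (12) and the monotonicity of $\Psi'$,
$$\langle\Psi'(y^n_s),b^n_s\rangle\le\langle\Psi'(u_s),b^n_s\rangle .$$
Lemma 3(ii) therefore gives
$$\Psi(y^n_t)\le\Psi(u_0)+\int_0^t\langle\Psi'(u_s),b^n_s\rangle\,ds+I_t(y^n_-). \tag{13}$$

**A uniform bound.** By (10), the middle integral in (13) is at most $C\Lambda_t$. Thus
$$1+\Psi(y^n_t)\le U^n_t:=1+\Psi(u_0)+C\Lambda_t+I_t(y^n_-).$$
Put $\Theta_t=C'(\Lambda_t+\int_0^t\gamma_s\,ds)$, with $C'$ large and independent of $n$. By (8), $U^n$ is a local martingale plus a continuous finite-variation process whose differential is at most $U^n\,d\Theta$. So $e^{-\Theta}U^n/U^n_0$ is a nonnegative local supermartingale starting at $1$. It follows that
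$$P\Big(\sup_t\Psi(y^n_t)>L(1+\Psi(u_0))e^{\Theta_T}\Big)\le1/L .$$
Hence $\sup_t\|y^n_t\|_p$ is bounded in probability. By Fatou's lemma, its lower limit as $n\to\infty$ is a.s. finite.

**The limit.** Extend $\Psi$ by $+\infty$ on $V^*\setminus X$. The extension is lower semicontinuous on $V^*$, because its sublevel sets are weakly compact in $X$. Hence $\Psi(u_t)\le\liminf_n\Psi(y^n_t)$ for every $t$, and $u$ is bounded in $X$. Since $u$ is càdlàg in $V^*$ and $V$ is dense in $X^*$, it is weakly càdlàg in $X$.

Now $y^n_-\to u_-$ boundedly, so $I(y^n_-)\to I(u_-)$ ucp by Lemma 3(i). The middle integral in (13) converges uniformly in $t$, by (9), (10) and dominated convergence. Passing to an a.s. convergent subsequence proves (11). ∎

## 5. The lower bound and path regularity

By Proposition 4 we can define, for all $t$,
$$K_t=\Phi(u_t)-\Phi(u_0)-\int_0^t\langle w_s,v_s\rangle\,ds-\int_0^t\langle Ju_{s-},dN_s\rangle .$$
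For the moment $u_{s-}$ denotes the weak left limit.

**Proposition 5.** *Almost surely $u$ is càdlàg in $X$, and $K_t\ge\int_0^t\!\int_ZR(u_{s-},h_s)\,d\pi$ for all $t$. If $p\le2$ or (L) holds, then*
$$K_t\ge\int_0^tQ(u_s,g_s)\,ds+\int_0^t\!\!\int_ZR(u_{s-},h_s)\,d\pi . \tag{14}$$
*If $p<2$, then $g=0$ a.e. on $\{u=0\}$.*

*Proof.* Put $\phi^*(b)=|b|^q/q$ and $\Phi^*(w)=\|w\|_q^q/q$. Let
$$R^*(w,\eta)=\Phi^*(w+\eta)-\Phi^*(w)-\langle\eta,J^{-1}w\rangle .$$
Fenchel's inequality gives $\Phi(y+k)\ge\langle Jy+\eta,y+k\rangle-\Phi^*(Jy+\eta)$, with equality when $k=0$ and $\eta=0$. Subtracting that equality, we get
$$R(y,k)\ge\langle\eta,k\rangle-R^*(Jy,\eta)\qquad(y,k\in X,\ \eta\in X^*). \tag{15}$$

**Step 1: test functions.** Let $V_0$ be a countable dense subset of $V$ containing $0$. Choose $l\ge1$, a function $\chi$ on $\mathbb R^M$, and $\varphi^1,\dots,\varphi^l$, as follows.

- If $p\le2$, take $\chi\equiv1$ and $\varphi^k\in V_0$.
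- If $p>2$ and (L) holds, take $\chi$ from a fixed sequence $(\chi_j)$ of Lipschitz functions with compact support in $\mathbb R^M\setminus\{0\}$, where $\chi_j(b)=1$ for $1/j\le|b|\le j$. Take each $\varphi^k$ of the form $P_i(\varphi)$, where $\varphi\in V_0$ and $P_i$ is the projection of $\mathbb R^M$ onto the ball of radius $i\in\mathbb N$.
- Otherwise take $\varphi^k=0$.

There are countably many choices. In each case $\xi^k_s=\chi(w_s)\varphi^k$ satisfies
$$\|\xi^k_s\|_V\le C(1+\|w_s\|_V). \tag{16}$$
In the second case this is (L) applied to $F(b,b')=\chi(b)P_i(b')$.

Define
$$H^{kj}(w)=\int_S\chi(w)^2D^2\phi^*(w)[\varphi^k,\varphi^j]\,dm .$$
The maps $w\mapsto\chi(w)\varphi^k$ and $H^{kj}$ are continuous on $X^*$ and bounded on bounded sets. Moreover, as $e\to0$ in $\mathbb R^l$,
$$R^*\Big(w,\chi(w)\sum_ke_k\varphi^k\Big)=\frac12\sum_{k,j}H^{kj}(w)e_ke_j+o(|e|^2), \tag{17}$$
uniformly for $w$ in bounded subsets of $X^*$.

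For $q=2$ these facts are immediate. For $q>2$ they follow from Hölder's inequality and
$$|D^2\phi^*(b)-D^2\phi^*(b')|\le C|b-b'|^\beta(|b|+|b'|)^{q-2-\beta},\qquad\beta=1\wedge(q-2).$$
For $q<2$, the integrand of $H^{kj}$ is continuous in $w(x)$ and bounded by $C|w(x)|^q$, which gives the continuity and boundedness. To get (17), note that the $\varphi^k$ are bounded, $D^2\phi^*$ is uniformly continuous near $\operatorname{supp}\chi$, and $m(\chi(w)\ne0)\le C\|w\|_q^q$.

Put
$$\ell_s=\sum_{k\le l}\Big(\langle\xi^k_s,g^k_s\rangle-\tfrac12H^{kk}(w_s)\Big),\qquad\tilde K_t=K_t-\int_0^t\ell_s\,ds .$$
We will show that $\tilde K$ is nondecreasing.

**Step 2: partitions.** Let $\tau(r)=\inf\{t:A_t\ge r\}\wedge T$. These are stopping times, continuous in $r$. Put $\hat w(r)=w_{\tau(r)}$ for $0\le r<A_T$, and $\hat w(r)=0$ otherwise. By (9), $\hat w\in L^1(\mathbb R;V)$ a.s. By Fubini's theorem, the set $\mathcal R$ of $r>0$ for which $\hat w(r)\in V$ a.s. has full measure.

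Fix $r\in\mathcal R$ and $r'>r$. For $\theta\in(0,1)$, partition $[r,r']$ by the points $r+(j+\theta)/n$, $j\ge0$. Let $k_{n,\theta}(a)$ be the left endpoint of the interval containing $a$. If $\theta$ is uniformly distributed, then $k_{n,\theta}(a)$ has the law of $r\vee(a-\theta/n)$. Therefore
$$\int_0^1\!\!\int_r^{r'}\|\hat w(k_{n,\theta}(a))-\hat w(a)\|_V\,da\,d\theta\le\sup_{0\le\delta\le1/n}\|\hat w(\cdot-\delta)-\hat w\|_{L^1(V)}+\int_r^{r+1/n}\|\hat w(r)-\hat w(a)\|_V\,da .$$
The right side tends to $0$ a.s. Truncate the inner integral on the left at $1$ and take expectations. We can then choose deterministic $\theta_n$ so that the inner integral tends to $0$ in probability and all left endpoints $r_i$ lie in $\mathcal R$.

Write $\sigma=\tau(r)$, $\sigma'=\tau(r')$ and $t_i=\tau(r_i)$. Put $\kappa(s)=t_i$ for $s\in(t_i,t_{i+1}]$, suppressing $n$. The mesh of $(t_i)$ tends to zero a.s., we have $w_{t_i}\in V$ whenever $t_i<t_{i+1}$, and
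$$\int_\sigma^{\sigma'}\|w_{\kappa(s)}-w_s\|_V\,dA_s\to0\quad\text{in probability}. \tag{18}$$
Since $dt\ll dA$, it follows that $w_\kappa\to Ju_-$ boundedly in $X^*$ on $(\sigma,\sigma']$.

Let $\Delta_i$ denote the increment over $(t_i,t_{i+1}]$. Telescoping gives
$$\Phi(u_{\sigma'})-\Phi(u_\sigma)=\int_\sigma^{\sigma'}\langle w_\kappa,v\rangle\,ds+\int_\sigma^{\sigma'}\langle w_\kappa,dN\rangle+\sum_iR(u_{t_i},\Delta_iu).$$
By (6) and (18),
$$\sum_iR(u_{t_i},\Delta_iu)\to K_{\sigma'}-K_\sigma\quad\text{in probability}. \tag{19}$$

**Step 3: the dual estimate.** Apply (15) with $\eta_i=\sum_{k\le l}\xi^k_{t_i}\Delta_iW^k$:
$$\sum_iR(u_{t_i},\Delta_iu)\ge\sum_i\langle\eta_i,\Delta_iB\rangle+\sum_i\langle\eta_i,\Delta_iN\rangle-\sum_iR^*(w_{t_i},\eta_i).$$
We find the limit in probability of each sum on the right.

*First sum.* By (9), (16) and (18),
$$\Big|\sum_i\langle\eta_i,\Delta_iB\rangle\Big|\le C\max_{i,\,k\le l}|\Delta_iW^k|\int_\sigma^{\sigma'}(1+\|w_\kappa\|_V)\,dA\to0 .$$

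*Second sum.* Integration by parts on each interval gives
$$\begin{aligned}\sum_i\Delta_iW^k\langle\xi^k_{t_i},\Delta_iN\rangle={}&\int_\sigma^{\sigma'}\langle\xi^k_\kappa,g^k_s\rangle\,ds+\int_\sigma^{\sigma'}\langle(W^k_s-W^k_\kappa)\xi^k_\kappa,dN_s\rangle\\&+\int_\sigma^{\sigma'}\langle\xi^k_\kappa,N_{s-}-N_\kappa\rangle\,dW^k_s .\end{aligned}$$
The last two integrands tend to zero boundedly, because $W^k$ is continuous and $N$ is càdlàg in $X$. So the limit is $\int_\sigma^{\sigma'}\langle\xi^k_s,g^k_s\rangle\,ds$.

*Third sum.* The same integration by parts shows that
$$\sum_iH^{kj}(w_{t_i})\,\Delta_iW^k\Delta_iW^j\to\delta_{kj}\int_\sigma^{\sigma'}H^{kk}(w_s)\,ds .$$
The sums $\sum_i|\Delta_iW^k|^2$ are bounded in probability, so the errors in (17) sum to $o(1)$ in probability. The third sum thus converges to $\frac12\sum_k\int_\sigma^{\sigma'}H^{kk}(w_s)\,ds$.

Together with (19), this gives $\tilde K_{\tau(r')}\ge\tilde K_{\tau(r)}$ a.s. By Fubini's theorem, almost surely,
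$$\tilde K_s\le\tilde K_t\quad\text{for }dA\otimes dA\text{-a.e. }s<t. \tag{20}$$

**Step 4: from almost every time to every time.** This step is pathwise. Fix any $t<T$. For a.e. $s>t$, convexity and (9) give
$$\Phi(u_s)-\Phi(u_t)\le\langle w_s,u_s-u_t\rangle\le\|w_s\|_V(A_s-A_t)+\|w_s\|_q\|N_s-N_t\|_p .$$
Average over $s\in(t,t+\delta)$ with respect to $dA$. The average of the first term on the right is at most $\int_t^{t+\delta}\|w_s\|_V\,dA_s$, which tends to $0$ as $\delta\to0$. The second term tends to $0$ uniformly.

Weak right continuity gives $\liminf_{s\downarrow t}\Phi(u_s)\ge\Phi(u_t)$. So the right averages of $\Phi(u)$ converge to $\Phi(u_t)$ at *every* $t<T$. The same argument, with $u_{t-}$ and $N_{t-}$, shows that the left averages converge to $\Phi(u_{t-})$ at every $t>0$.

Averaging (20) now shows that $\tilde K$ is nondecreasing on $[0,T)$. Taking $\varphi^k=0$, the same holds for $K$. Hence $\Phi(u)$ has one-sided limits, and they equal the limits of its averages:
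$$\lim_{s\downarrow t}\|u_s\|_p=\|u_t\|_p,\qquad\lim_{s\uparrow t}\|u_s\|_p=\|u_{t-}\|_p .$$
In the uniformly convex space $X$, weak convergence together with convergence of norms implies strong convergence. Thus $u$ is càdlàg in $X$.

For every $t\in(0,T]$ we now have $\Delta K_t=R(u_{t-},\Delta N_t)\ge0$. So $K$ is nondecreasing and càdlàg on $[0,T]$. Its Lebesgue decomposition gives
$$K_t\ge\int_0^tK'_s\,ds+\int_0^t\!\!\int_ZR(u_{s-},h_s)\,d\pi . \tag{21}$$
Here $0\le K'_s<\infty$ and $K'_s\ge\ell_s$ for a.e. $s$, simultaneously for all choices in Step 1.

**Step 5: optimisation.** Assume $p\le2$ or (L). Fix such an $(\omega,s)$ with $\gamma_s<\infty$, and omit it from the notation. We have
$$K'\ge\sum_{k\le l}\int_S\Big(\chi(w)\,\varphi^k\cdot g^k-\tfrac12\chi(w)^2D^2\phi^*(w)[\varphi^k,\varphi^k]\Big)dm. \tag{22}$$
If $p\le2$, this extends by continuity to all $\varphi^k\in X^*$.

If $p>2$, it extends to all bounded $\varphi^k\in X^*$. Indeed, suppose $|\varphi|\le i$, and choose $\varphi_n\in V_0$ converging to $\varphi$ in $X^*$ and a.e. Then $P_i(\varphi_n)\to\varphi$ in $X^*$ and a.e., with a uniform bound, and $\{\chi(w)\ne0\}$ has finite measure.

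For $p=2$, take $\varphi^k=g^k$. For $p\ne2$, take
$$\varphi^k=1_{E_j}D^2\phi(u)g^k,\qquad E_j=\{1/j\le|w|\le j,\ |g|\le j\},$$
with $\chi=\chi_j$ if $p>2$. Since $D^2\phi^*(w)=D^2\phi(u)^{-1}$ on $E_j$, the right side of (22) equals
$$\frac12\sum_{k\le l}\int_{E_j}D^2\phi(u)[g^k,g^k]\,dm .$$
Letting $j,l\to\infty$ gives $K'\ge Q(u,g)$. With (21), this proves (14).

Finally, if $p<2$ then $D^2\phi^*(0)=0$. Taking $\varphi^k=j1_{\{u=0\}}Jg^k$ gives
$$K'\ge j\sum_{k\le l}\int_{\{u=0\}}|g^k|^p\,dm\quad\text{for all }j,l .$$
Hence $g=0$ a.e. on $\{u=0\}$. ∎

## 6. Proof of Theorem 1

If $p\ge2$ or $\rho=0$, then $\psi=\phi$, and (11) is (2) with "$\le$". Proposition 5 gives the path regularity, and it gives the reverse inequality in each of the cases (a)–(c).

It remains to treat $p<2$ under (L). We let $\varepsilon\downarrow0$ in (11) along a sequence. Clearly $\Psi\to\Phi$ pointwise on $X$. The integrals against $dN$ converge by (6) and (10).

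By (10) and reflexivity, $\Psi'(u_s)\to w_s$ weakly in $V$ for a.e. $s$. The drift integrals therefore converge, with dominating function $C(1+\|w_s\|_V)\|v_s\|_{V^*}$.

For $a\ne0$ we have the matrix inequalities
$$0\le D^2\psi(a)\le|a|^{p-2}\mathrm{Id}\le(p-1)^{-1}D^2\phi(a).$$
So the $C^1$ function $(p-1)^{-1}\phi-\psi$ is convex, which gives $0\le R_\psi\le R/(p-1)$. Since $g=0$ on $\{u=0\}$, the integrand of $Q_\psi(u,g)$ converges to that of $Q(u,g)$ and is bounded by $(p-1)^{-1}$ times it.

By (14), both majorants are integrable, against $\pi$ and $ds\,dm$ respectively. Dominated convergence gives (2) with "$\le$", and (14) is the reverse inequality. ∎

## 7. Proof of Theorem 2

The idea is to write Brownian motion as a telescoping series of $C^1$ processes and to place its terms in coordinates where $u$ is very small.

Let $M=1$ and $S=\{a,b\}\cup\{1,2,\dots\}$, with counting measure. Choose $\lambda>2$ such that
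$$\vartheta:=2^{p+1}\lambda^{2-p}<1 .$$
This is possible because $p>2$.

**The space.** For $\varphi:S\to\mathbb R$ put $c_0(\varphi)=0$ and, for $k\ge1$,
$$c_k(\varphi)=2^k\varphi(k),\qquad d_k(\varphi)=c_k(\varphi)-c_{k-1}(\varphi).$$
Let $V$ consist of the $\varphi$ satisfying
$$\|\varphi\|_V^2:=\varphi(a)^2+\varphi(b)^2+\sum_{k\ge1}(2\lambda)^{2k}d_k(\varphi)^2<\infty,\qquad\sum_{k\ge1}d_k(\varphi)=\varphi(a)-\varphi(b).$$
This is a separable Hilbert space. Since $|\varphi(k)|\le C2^{-k}\|\varphi\|_V$, it embeds continuously in $\ell^q(S)$.

The embedding is dense. If $\varphi$ has finite support, then adding $(\varphi(a)-\varphi(b))2^{-k}$ at each $k>n$ gives an element of $V$. These elements converge to $\varphi$ in $\ell^q$ as $n\to\infty$.

**The process.** Let
$$Y^k_t=\int_0^te^{-\lambda^{2k}(t-s)}dW_s=W_t-\lambda^{2k}\int_0^tY^k_s\,ds .$$
Then $\|Y^k_t\|_{L^r(\Omega)}\le C_r\lambda^{-k}$ for every $r<\infty$. Put
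$$u_0=1_{\{a\}}+1_{\{b\}},\qquad g=1_{\{a\}}-1_{\{b\}},\qquad\langle\varphi,v_t\rangle=-\sum_kd_k(\varphi)\lambda^{2k}Y^k_t .$$
By the Cauchy–Schwarz inequality, $E\|v_t\|_{V^*}^2\le C\sum_k4^{-k}$. Set $v_t=0$ on the null set where $\sum_k(\lambda/2)^{2k}|Y^k_t|^2$ diverges. Define $u$ by (1), with $N=gW$.

For each $t$, almost surely,
$$u_t(a)=u_t(b)=1,\qquad u_t(k)=2^k(Y^k_t-Y^{k+1}_t). \tag{23}$$
Indeed, the sequence in (23) lies in $\ell^p$ because $\lambda>2$. By summation by parts, its pairing with $\varphi\in V$ is
$$\varphi(a)+\varphi(b)+\sum_kd_k(\varphi)Y^k_t=\langle\varphi,u_0\rangle+\int_0^t\langle\varphi,v_s\rangle\,ds+\langle\varphi,g\rangle W_t .$$

For $w_t=Ju_t$ we have
$$\|c_k(w_t)\|_{L^2(\Omega)}\le C2^k(2/\lambda)^{k(p-1)}=C\vartheta^k(2\lambda)^{-k}. \tag{24}$$
Thus $\sum_kd_k(w_t)=\lim_kc_k(w_t)=0=w_t(a)-w_t(b)$. So $w_t\in V$ and $\sup_tE\|w_t\|_V^2<\infty$. In particular, (H) holds.

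**The energy.** Each coordinate in (23) is $C^1$ in time. The ordinary chain rule and summation by parts give
$$\frac1p\sum_{k\le n}|u_t(k)|^p=\int_0^t\Big(-\sum_{k\le n}d_k(w_s)\lambda^{2k}Y^k_s+c_n(w_s)\lambda^{2n+2}Y^{n+1}_s\Big)ds .$$
By (24), the last term of the integrand has $L^1(\Omega)$-norm at most $C(\vartheta/2)^n$. Letting $n\to\infty$ yields
$$\Phi(u_t)=\Phi(u_0)+\int_0^t\langle w_s,v_s\rangle\,ds .$$
On the other hand, $\langle w_s,g\rangle=0$ and $Q(u_s,g)=p-1$. So the right side of (2) exceeds the left side by $(p-1)t$. ∎

## 8. Consequences

### Arbitrary open sets

Let $S=\mathcal O\subset\mathbb R^d$ be any open set. Let $1<r<\infty$ and $r'=r/(r-1)$. Let $V$ be the completion of $C_c^\infty(\mathcal O;\mathbb R^M)$ in the norm $\|\varphi\|_q+\|\nabla\varphi\|_r$.

**Corollary 6.** *Assume (N). Let $f^1,\dots,f^d$ be predictable with paths in $L^1(0,T;L^{r'})$. Suppose that an $L^p$-valued process $u$ satisfies*
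$$u_t=u_0+\int_0^tD_if^i_s\,ds+N_t$$
*in the sense of distributions, for a.e. $(\omega,t)$. Suppose also that $Ju_t\in V$ a.e. and*
$$\sum_i\int_0^T\|Ju_t\|_V\|f^i_t\|_{r'}\,dt<\infty\quad\text{a.s.}$$
*Then $u$ agrees a.e. with an $L^p$-valued càdlàg process satisfying (2), with*
$$\langle Ju,v\rangle=-\sum_i\int_{\mathcal O}D_i(Ju)\cdot f^i\,dx .$$

*Proof.* For $\varphi,\varphi'\in C_c^\infty$, the function $F(\varphi,\varphi')$ is Lipschitz with compact support. It therefore lies in $V$, and it obeys the bound in (L). Approximation and weak compactness give (L) on all of $V$.

Testing against a countable subset of $C_c^\infty$ that is dense in $V$ shows that $u$ agrees a.e. with the process (1). Now apply Theorem 1(a). ∎

### The theorems of Gyöngy and Wu

Theorem 2.1 of [GW1] is the case $V=X^*$, $v=0$, $p\ge2$.

For their Theorem 2.2 and its version for systems, take $\mathcal O=\mathbb R^d$ and $r=q$ in Corollary 6. For $p\ge2$, Hölder's inequality gives $\|Ju\|_V\le C\|u\|_p^{p-2}\|u\|_{W^1_p}$. Hence the product condition follows from
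$$\sum_i\int_0^T\|u_t\|_p^{p-2}\|u_t\|_{W^1_p}\|f^i_t\|_p\,dt<\infty\quad\text{a.s.}$$
Their assumptions imply both this condition and (N).

Their moment estimate extends to every $V$.

**Corollary 7.** *Let $p\ge2$ and assume only (N) and (H). For every $\delta\in(0,1)$,*
$$\begin{aligned}(1-\delta)E\sup_t\|u_t\|_p^p\le{}&E\|u_0\|_p^p+pE\sup_t\int_0^t\langle Ju_s,v_s\rangle\,ds\\&+C_{p,\delta}E\Big[\Big(\int_0^T\|f\|_p\,dt\Big)^p+\mathcal G^{p/2}+\int_0^T\!\!\int_Z\|h\|_p^p\,d\mu\,dt\Big],\end{aligned}$$
*where $\mathcal G=\int_0^T\big(\|g\|_p^2+\||h|_{L^2(\mu)}\|_p^2\big)dt$.*

*Proof.* Stop the inequality "$\le$" in (2) at $\sigma=\inf\{t:\|u_t\|_p>L\}\wedge T$. Put $u^*=\sup_{t<\sigma}\|u_t\|_p\le L$, with $u^*=0$ if $\sigma=0$. By Davis's inequality and (7), the expected supremum of the last three terms of (2) is at most
$$CE\Big[(u^*)^{p-1}\Big(\int_0^T\|f\|_p\,dt+\mathcal G^{1/2}\Big)+(u^*)^{p-2}\mathcal G+\int_0^T\!\!\int_Z\|h\|_p^p\,d\mu\,dt\Big].$$
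Apply Young's inequality, absorb $\delta E(u^*)^p$ into the left side, and let $L\to\infty$. ∎

Under the assumptions of [GW1] the right side is finite, and
$$|\langle Ju,v\rangle|\le C\|u\|_p^{p-2}\Big(\|\nabla u\|_p^2+\sum_i\|f^i\|_p^2\Big).$$
Young's and Hölder's inequalities then give the estimate in their Theorem 2.2.

### Nonlocal and nonsmooth settings

Condition (L) holds for $V=L^q\cap L^r$, and for $V=L^q\cap W^{s,r}(\mathcal O)$ with $0<s<1$ and $1<r<\infty$. In both cases it follows directly from the definition of the norm.

It also holds for $V=L^q\cap D(\mathcal E)$, where $\mathcal E$ is any symmetric Dirichlet form on $L^2(S)$. This is the contraction property of Dirichlet forms [MaR, Section I.4]. Density in $L^q$ follows from the strong continuity of the semigroup on $L^q$.

Let $\mathcal L$ be the generator of $\mathcal E$, and consider the porous medium ($p>2$) or fast diffusion ($p<2$) equation
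$$du=\mathcal L(|u|^{p-2}u)\,dt+dN .$$
Under (N), every solution with $Ju\in L^2(0,T;V)$ a.s. is càdlàg in $L^p$. It satisfies the energy identity (2), with $\langle Ju,v\rangle=-\mathcal E(Ju,Ju)$.
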